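# Generalized Foguel–Hankel operators: a complete criterion for power boundedness, and similarity to contractions

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $f\in BMOA$, and let $X$ be the Hankel operator on $H^2$ with matrix $(\hat f(j+k))_{j,k\ge0}$. Let $\varphi:\mathbb D\to\mathbb D$ be holomorphic, and write $\tilde g(z)=\overline{g(\bar z)}$. Chalmoukis and Marano [CM] introduced
$$\Gamma=\Gamma_{f,\varphi}=\begin{pmatrix}M_{\tilde\varphi}^*&X\\0&M_\varphi\end{pmatrix}.$$
For any operator,
$$\text{similar to a contraction}\Rightarrow\text{polynomially bounded}\Rightarrow\text{power bounded}\Rightarrow\text{Kreiss}.$$

### Previous results

For $\varphi(z)=z$, Peller [Pe] showed that $\Gamma$ is power bounded if and only if $f'$ lies in the Bloch space $\mathcal B$. For the same symbol, work of Peller, Bourgain [B] and Aleksandrov–Peller [AP] shows that polynomial boundedness and similarity to a contraction are each equivalent to $f'\in BMOA$.

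The paper [CM] proves three theorems:

1. For $\varphi(z)=z$, the Kreiss condition implies $f'\in\mathcal B$.
2. For every $\varphi$, the condition $f'\in\mathcal B$ is sufficient for power boundedness.
3. If $X$ is the Hilbert matrix, all four properties are equivalent to $\limsup_{r\to1^-}|\varphi(r)|<1$.

Its authors ask for a characterization of the power bounded pairs and of the Kreiss pairs $(f,\varphi)$, and whether the two classes differ. They conjecture that $f'\in BMOA$ always gives similarity to a contraction, and that Peller's condition is necessary for finite Blaschke products.

These are the best results I know. I recall no later work on these questions and could not search the literature.

### Notation

Let $m$ be normalized arc length on $\mathbb T$, and write $|I|=m(I)$. Put
$$\sigma_a(z)=\frac{a-z}{1-\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az},\qquad \delta=\delta_\varphi=1-|\varphi|^2 .$$
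On $\mathbb T$, define $\delta$ by radial limits, and as $0$ where the limit does not exist. Let $\Lambda=\Lambda_f\in(H^1)^*$ be given by $\Lambda(z^n)=\hat f(n)$. Every element of $(H^1)^*$ arises in this way.

For an arc $I$, let $Q(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r\le1\}$. A complex measure $\mu$ on $\overline{\mathbb D}$ is *Carleson* if $\|\mu\|_C=\sup_I|\mu|(Q(I))/|I|<\infty$. It *represents* $f$ if $\hat f(n)=\int z^n\,d\mu$ for all $n\ge0$.

Finally, for $j\ge0$ put
$$\Omega_j=\{z\in\mathbb D:2^{-j-1}<\delta(z)\le2^{-j}\},\qquad NF(\zeta)=\sup_{|z-\zeta|<2(1-|z|)}|F(z)|,\qquad N_jF=N(1_{\Omega_j}F).$$

### New results

**Theorem 1.** Let $0<s\le1$. For every pair $(f,\varphi)$ the following are equivalent.

- **(i)** $\|\Gamma^n\|=O(n^{1-s})$.
- **(ii)** $\|(I-w\Gamma)^{-1}\|\le C(1-|w|)^{s-2}$ for $w\in\mathbb D$.
- **(iii)** For all $a\in\mathbb D$,
$$\Big\|X\frac{k_a}{(1-\overline{\varphi(a)}\varphi)^2}\Big\|_2\le C\,\delta(a)^{s-2}.$$
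- **(iv)** $f$ is represented by a measure $\mu$ such that, for all arcs $I$ and all $0<\varepsilon\le1$,
$$|\mu|\big(Q(I)\cap\{\delta\le\varepsilon\}\big)\le C\varepsilon^s|I|.$$
- **(v)** $|\Lambda(h)|\le C\sum_j2^{-js}\|N_jh\|_1$ for $h\in H^1$.

For $s=1$, (i) is power boundedness and (ii) is the Kreiss condition. So these two properties always coincide, and (iii) and (iv) characterize them for every symbol, including singular inner functions.

Write $\mathrm{PB}_\varphi=\{f\in BMOA:\Gamma_{f,\varphi}\text{ is power bounded}\}$.

**Corollary 2.** For self-maps $\varphi,\chi$ of $\mathbb D$, we have $\mathrm{PB}_\varphi\subset\mathrm{PB}_\chi$ if and only if $1-|\varphi|\le C(1-|\chi|)$ on $\mathbb D$ for some $C$.

Theorem 2 of [CM] is the case $\varphi(z)=z$, where the inequality follows from the Schwarz–Pick lemma.

Replacing the $\ell^1$ sum in (v) by an $\ell^2$ sum gives similarity. Put $\mathcal Sh=\big(\sum_j4^{-j}(N_jh)^2\big)^{1/2}$.

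**Theorem 3.** If $|\Lambda(h)|\le C\|\mathcal Sh\|_1$ for all $h\in H^1$, then $\Gamma$ is similar to a contraction. This hypothesis holds in each of the following cases.

- **(a)** $f'\in BMOA$, with $\varphi$ arbitrary.
- **(b)** $f$ is represented by $\delta\nu$ for some Carleson measure $\nu$.
- **(c)** Condition (iv) holds with $\varepsilon^s$ replaced by $\varepsilon(\log(e/\varepsilon))^{-\beta}$ for some $\beta>1/2$.

In (c), $\beta=1/2$ does not suffice.

Case (a) is the similarity conjecture of [CM]. The next theorem identifies the symbols for which the classical criteria remain necessary.

**Theorem 4.** If $\varphi$ is a finite Blaschke product, then $\Gamma$ is power bounded if and only if $f'\in\mathcal B$. In this case polynomial boundedness and similarity to a contraction are each equivalent to $f'\in BMOA$. For every other $\varphi$, there is an $f$ with $f'\notin\mathcal B$ such that $\Gamma$ is similar to a contraction.

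The last two theorems extend the collapse of the four properties, found in [CM] for the Hilbert matrix.

**Theorem 5.** For a fixed $\varphi$ the following are equivalent.

- **(1)** Every power bounded $\Gamma_{f,\varphi}$ is polynomially bounded.
- **(2)** Every Kreiss operator $\Gamma_{f,\varphi}$ is similar to a contraction.
- **(3)** $\sup_{a\in\mathbb D}\|\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a\|_{H^2}<1$.

In particular, every inner $\varphi$ admits a power bounded $\Gamma_{f,\varphi}$ that is not polynomially bounded.

By the Hamburger–Widom theorem [W], the bounded positive Hankel operators are exactly those whose symbol is represented by a positive Carleson measure on $(-1,1)$.

**Theorem 6.** Let $X\ge0$, with representing measure $\mu$ on $(-1,1)$. For every $\varphi$, each of the four properties is equivalent to
$$\int_{1-\varepsilon\le|t|<1}\frac{d\mu(t)}{1-|\varphi(t)|^2}\le C\varepsilon\qquad(0<\varepsilon\le1).$$

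I do not settle whether polynomial boundedness implies similarity for every pair $(f,\varphi)$. For a general pair, Theorems 1 and 3(c) give a necessary and a sufficient condition for these two properties that differ by a logarithmic factor.

## 2. Preliminaries

For $g\in H^\infty$ put $(g\Lambda)(h)=\Lambda(gh)$. Since $\langle Xu,v\rangle=\Lambda(u\tilde v)$, we have $M_{\tilde\varphi}^*X=XM_\varphi$.Riesz factorization gives $\|XM_g\|=\|g\Lambda\|$.

The spectrum of $\Gamma$ lies in $\overline{\mathbb D}$. For $p$ holomorphic near $\overline{\mathbb D}$, the upper right entry of $p(\Gamma)$ is $XM_{p'\circ\varphi}$, as computed in [CM]. By von Neumann's inequality,
$$\|(p'\circ\varphi)\Lambda\|\le\|p(\Gamma)\|\le\|p\|_\infty+\|(p'\circ\varphi)\Lambda\|.\tag{1}$$

We use the elementary facts
$$|\varphi|\le\exp(-2^{-j-2})\ \text{ on }\Omega_j,\qquad \frac{1-|\sigma_b(w)|^2}{1-|b|^2}=\frac{1-|w|^2}{|1-\bar bw|^2}.\tag{2}$$
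If $|\sigma_b(c)|\le1/2$, then with absolute constants
$$\frac13\le\frac{1-|c|^2}{1-|b|^2}\le3,\qquad |1-\bar bc|\asymp1-|b|^2,\qquad |1-\bar cw|\asymp|1-\bar bw|\quad(|w|\le1).\tag{3}$$

Let $d\omega_a=|k_a|^2dm$ be harmonic measure, and write $\omega_a(u)=\int u\,d\omega_a$. The following estimates are standard [G]:

- $\|Nh\|_1\lesssim\|h\|_1$ for $h\in H^1$.
- $\|N(\omega_\cdot(u))\|_2\lesssim\|u\|_2$ for $u\in L^2$. The same constant works for $\mathbb C^n$-valued $u$.
- Carleson's lemma: $\int_{\mathbb D}|F|\,d|\mu|\lesssim\|\mu\|_C\|NF\|_1$ for Borel $F$.

The restriction of a Carleson measure to $\mathbb T$ has bounded density. Hence, if a Carleson measure $\mu$ represents $f$, then $\Lambda(h)=\int h\,d\mu$ for all $h\in H^1$.

**Lemma 7.** Let $\gamma\ge0$ be continuous and increasing on $[0,1]$. Suppose $|\mu|(Q(I)\cap\{\delta\le\varepsilon\})\le\gamma(\varepsilon)|I|$ for all $I$ and $0<\varepsilon\le1$. Then the density of $|\mu|$ on $\mathbb T$ is at most $\gamma(\delta)$, and
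$$\int|h|\,d|\mu|\lesssim\sum_j\gamma(2^{-j})\|N_jh\|_1\qquad(h\in H^1).$$

*Proof.* The density bound follows from Lebesgue differentiation, applied for each rational $\varepsilon$. Taking radial limits gives $\gamma(\delta)|h|\le\sup_j\gamma(2^{-j})N_jh$ almost everywhere on $\mathbb T$. This controls the boundary integral. On each $\Omega_j$, apply Carleson's lemma. ∎

Let $B_t$ be planar Brownian motion, stopped at its exit time $\tau$ from $\mathbb D$. The symbols $\mathbb P_a,\mathbb E_a$ refer to the starting point $a$. For $u\in L^1(\mathbb T)$, the process $\omega_{B_t}(u)$, extended by $u(B_\tau)$ for $t\ge\tau$, is a continuous uniformly integrable martingale [D].

**Lemma 8.** Let $\chi\in H^\infty$ with $\chi(a)=0$, let $r>0$, and put $R=\tau\wedge\inf\{t:|\chi(B_t)|=r\}$. Under $\mathbb P_a$, the law of $\chi(B_R)$ on the event $\{R<\tau\}$ is dominated by normalized arc length on $r\mathbb T$.

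*Proof.* Let $F\ge0$ be continuous on $r\mathbb T$, and extend it harmonically to $r\mathbb D$. Optional stopping gives $\mathbb E_a[F(\chi(B_R));R<\tau]\le F(0)$. ∎

## 3. Proof of Theorem 1 and Corollary 2

**(iv)⇒(v).** This is Lemma 7.

**(v)⇒(i).** By (2),
$$\|\varphi^n\Lambda\|\lesssim\sum_j2^{-js}\exp(-n2^{-j-2})\lesssim(n+1)^{-s}.$$
Apply (1) to $p(z)=z^{n+1}$.

**(i)⇒(ii).** Sum the Neumann series.

**(ii)⇒(iii).** By (1), $|w|\,\|XM_{(1-w\varphi)^{-2}}\|\lesssim(1-|w|)^{s-2}$. The factor $|w|$ can be dropped, since the norm is at most $4\|X\|$ for $|w|\le1/2$. Take $w=\overline{\varphi(a)}$ and apply the operator to the unit vector $k_a$.

It remains to prove **(iii)⇒(iv)**. The construction is in the spirit of Carleson's representation of $BMO$ by Carleson measures, Varopoulos's probabilistic approach to the corona theorem, and Dyn'kin's pseudoanalytic extensions. Let $A>0$ be the constant in (iii).

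### Step 1. Local analytic approximation

By Hahn–Banach, choose a bounded Borel function $\psi$ on $\mathbb T$ with $\Lambda(h)=\int zh\psi\,dm$. For $u\in H^2$, the Fourier coefficient of $\psi u$ with index $-n-1$ is $\Lambda(z^nu)$. Therefore $\|(I-P_+)(\psi u)\|_2=\|Xu\|_2$, where $P_+$ is the Riesz projection.

Define
$$\kappa_a=\frac{\delta(a)^2}{(1-\overline{\varphi(a)}\varphi)^2},\qquad g_a=\frac{P_+(\psi\kappa_ak_a)}{\kappa_ak_a},\qquad e_a(z)=\omega_z\big(|\psi-g_a|\,|\kappa_a|\big).$$
Then $\kappa_a(a)=1$ and $|\kappa_a|\le4$. The function $\kappa_ak_a$ is invertible in $H^\infty$, so $g_a\in H^2$, and $g_a$ depends continuously on $a$. Thus $e_a(z)$ is jointly continuous on $\mathbb D^2$, nonnegative, and harmonic in $z$. By Cauchy–Schwarz and (iii),
$$e_a(a)\le\|(\psi-g_a)\kappa_ak_a\|_2=\|X(\kappa_ak_a)\|_2\le A\delta(a)^s.\tag{4}$$

Put $\Psi(z)=\omega_z(\psi\kappa_z)$ on $\mathbb D$, and $\Psi=\psi$ on $\mathbb T$. Since $g_a\kappa_z\in H^2$ takes the value $g_a(z)$ at $z$,
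$$\Psi(z)-g_a(z)=\omega_z\big((\psi-g_a)\kappa_z\big).$$
Write $\chi_a=\sigma_{\varphi(a)}\circ\varphi$. If $|\chi_a(z)|\le1/2$, then $|\kappa_z|\lesssim|\kappa_a|$ by (3). Hence
$$|\Psi(z)-g_a(z)|\lesssim e_a(z)\qquad(z\in\mathbb D,\ |\chi_a(z)|\le1/2).\tag{5}$$

### Step 2. A stopping rule

Start Brownian motion at $a$, and let $T\le\tau$ be its exit time from the open neighbourhood
$$U_a=\{z\in\mathbb D:\ |\chi_a(z)|<1/2,\ \ e_a(z)<100A\delta(a)^s\}.$$
Almost surely,
$$\delta(B_T)\asymp\delta(a),\qquad |(\Psi-g_a)(B_T)|+|(\Psi-g_a)(a)|\lesssim A\delta(a)^s.\tag{6}$$
The bound at $a$, and the bounds at $B_T$ when $T<\tau$, follow from (3), (4) and (5). When $T=\tau$, continuity of the martingales gives
$$|\chi_a(B_\tau)|\le1/2,\qquad |(\psi-g_a)\kappa_a|(B_\tau)\le100A\delta(a)^s.$$
Also $|\kappa_a(B_\tau)|\asymp1$ by (3). So (6) holds in this case too.

We claim that
$$\mathbb E_a\big[\sqrt{\delta(B_T)};\,T<\tau\big]\le\tfrac{24}{25}\sqrt{\delta(a)}.\tag{7}$$
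Put $b=\varphi(a)$ and $W=\chi_a(B_T)$. By (2),
$$\sqrt{\frac{\delta(B_T)}{\delta(a)}}=\frac{\sqrt{1-|W|^2}}{|1-\bar bW|}\le\sqrt3.$$
If $T<\tau$, then $e_a(B_T)=100A\delta(a)^s$ or $|W|=1/2$.

The first event has probability at most $1/100$, by (4) and optional stopping. It contributes at most $\sqrt3/100$ to the expectation of the ratio.

On the second event, $T$ is the first time that $|\chi_a(B_t)|=1/2$. By Lemma 8, it contributes at most
$$\frac{\sqrt3}2\int_{\mathbb T}\frac{dm(\zeta)}{|1-\bar b\zeta/2|}\le\frac{\sqrt3}2\Big(1+\frac14\sum_{n\ge1}4^{-n}\Big)=\frac{13\sqrt3}{24}.$$
Here we used Parseval's identity for $(1-x)^{-1/2}$, whose Taylor coefficients of positive index lie in $(0,1/2]$. Since $13\sqrt3/24+\sqrt3/100<24/25$, (7) follows.

### Step 3. Counting the stops

Put $T_0=0$ and $Z_k=B_{T_k}$. If $Z_k\in\mathbb D$, let $T_{k+1}$ be the first exit time from $U_{Z_k}$ after $T_k$. Otherwise let $T_{k+1}=\tau$. By the strong Markov property, $(Z_k)$ is a Markov chain, absorbed on $\mathbb T$.

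Fix $j$. Let $V=\min(\sqrt\delta,2^{-j/2})$ on $\mathbb D$, and $V=0$ on $\mathbb T$. By (7), $\mathbb E_aV(Z_1)\le\min\big(\frac{24}{25}\sqrt{\delta(a)},2^{-j/2}\big)$. Hence
$$\mathbb E_aV(Z_1)\le V(a)-\tfrac1{25}\,2^{-(j+1)/2}\,1_{\Omega_j}(a).$$
Iterating, and using $0\le V\le2^{-j/2}$, gives
$$\mathbb E_a\sum_{k\ge0}1_{\Omega_j}(Z_k)\le25\sqrt2\qquad(a\in\mathbb D).\tag{8}$$

A compact subset of $\mathbb D$ meets only finitely many $\Omega_j$. So the chain almost surely visits each compact set finitely often, and therefore $T_k\uparrow\tau$.

On $Q(I)\cap\mathbb D$ we have $\omega_z(I)\ge c$ for an absolute constant $c>0$. By the martingale maximal inequality, Brownian motion from $0$ reaches this set with probability at most $|I|/c$. Applying (8) at the chain's first visit to $Q(I)\cap\Omega_j$, we get
$$\mathbb E_0\sum_{k\ge0}1_{Q(I)\cap\Omega_j}(Z_k)\lesssim|I|.\tag{9}$$

### Step 4. The measure

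Define $\nu$ by
$$\int F\,d\nu=\sum_{k\ge0}\mathbb E_0\Big[\big((\Psi-g_{Z_k})F\big)(Z_{k+1})-\big((\Psi-g_{Z_k})F\big)(Z_k);\ Z_k\in\mathbb D\Big].\tag{10}$$
By (6) and (8), the total variations of the summands have sum $\lesssim A\sum_j2^{-js}<\infty$. So $\nu$ is a complex measure on $\overline{\mathbb D}$.

By (6) and (9),
$$|\nu|(Q(I)\cap\Omega_j)\lesssim A2^{-js}|I|.$$
At most one index $k$ satisfies $Z_k\in\mathbb D$ and $Z_{k+1}\in\mathbb T$. Thus, for Borel $E\subset\mathbb T$, (6) gives
$$|\nu|(E)\lesssim A\,\mathbb E_0[\delta(B_\tau)^s;B_\tau\in E]=A\int_E\delta^s\,dm.$$
Summing the first estimate over $2^{-j}<2\varepsilon$ and adding the second, we obtain
$$|\nu|\big(Q(I)\cap\{\delta\le\varepsilon\}\big)\le C_sA\,\varepsilon^s|I|.\tag{11}$$

### Step 5. The representation

Let $F=zh$, where $h$ is a polynomial. Since $g_aF\in H^2$, optional stopping gives $\mathbb E_a(g_aF)(Z_1)=(g_aF)(a)$. Conditioning on $Z_k$ therefore cancels the terms in (10) that contain $g_{Z_k}$. The remaining series telescopes. As $F(0)=0$,
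$$\int F\,d\nu=\lim_n\mathbb E_0(\Psi F)(Z_n).$$

Let $Y_n=\omega_{Z_n}(\psi)$, read as $\psi(Z_n)$ if $Z_n\in\mathbb T$. Since $T_n\uparrow\tau$, we have $Y_n\to\psi(B_\tau)$ boundedly and almost surely. Since $\omega_z(\kappa_z)=1$ and $|\kappa_z|\le4$,
$$|\Psi(z)-\omega_z(\psi)|\le4\,\omega_z\big(|\psi-\omega_z(\psi)|\big).$$
The strong Markov property now gives
$$\mathbb E_0|\Psi(Z_n)-Y_n|\le4\,\mathbb E_0|\psi(B_\tau)-Y_n|\to0.$$
Consequently $\int zh\,d\nu=\int zh\psi\,dm=\Lambda(h)$. So $\mu=z\nu$ represents $f$, and (11) gives (iv). ∎

### Proof of Corollary 2

If $\delta_\varphi\le C\delta_\chi$, then $\{\delta_\chi\le\varepsilon\}\subset\{\delta_\varphi\le C\varepsilon\}$, up to an $m$-null subset of $\mathbb T$. Carleson measures do not charge such sets. So (iv) for $\varphi$ implies (iv) for $\chi$.

Conversely, (1) shows that $\mathrm{PB}_\varphi$ is a Banach space under the norm $\sup_{n\ge0}(n+1)\|\varphi^n\Lambda\|$. It embeds continuously in $(H^1)^*$. By the closed graph theorem, an inclusion $\mathrm{PB}_\varphi\subset\mathrm{PB}_\chi$ is bounded. Evaluation at $a$ has norm $(1-|a|^2)^{-1}$ on $H^1$, so
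$$\|\mathrm{ev}_a\|_{\mathrm{PB}_\varphi}=\frac{\sup_n(n+1)|\varphi(a)|^n}{1-|a|^2}\asymp\frac1{\delta_\varphi(a)(1-|a|^2)}.\tag{12}$$
Comparing the two norms of $\mathrm{ev}_a$ gives $\delta_\varphi\lesssim\delta_\chi$. ∎

## 4. Proof of Theorem 3

The next lemma combines the standard shift model of a pure contraction with the Leibniz-rule device from the short proofs of Bourgain's theorem (see [DP]). For vector functions, $N$ and $\mathcal S$ are defined using the Euclidean norm.

**Lemma 9.** Let $P$ be an $n\times n$ matrix polynomial with $\sup_{\mathbb D}\|P\|\le1$. Then, with an absolute constant,
$$\|\mathcal S(P'(\varphi)u)\|_2\lesssim\|u\|_2\qquad(u\in H^2(\mathbb C^n)).$$

*Proof.* Let $M=M_\varphi$ and $D=(I-MM^*)^{1/2}$, both acting coordinatewise. Testing on reproducing kernels shows that $M^{*l}\to0$ strongly. Hence $Ju=(DM^{*l}u)_{l\ge0}$ is an isometry into $\ell^2(H^2(\mathbb C^n))$. Its adjoint is the contraction $J^*x=\sum_l\varphi^lDx_l$.

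For $x$ in this $\ell^2$ space, define
$$\partial x=\sum_{l\ge1}l\varphi^{l-1}Dx_l=\sum_{k\ge0}\varphi^{2^k-1}y_k,\qquad y_k=\sum_{2^k\le l<2^{k+1}}l\varphi^{l-2^k}Dx_l.$$
These series converge locally uniformly in $\mathbb D$. Put $c_k^2=\sum_{2^k\le l<2^{k+1}}\|x_l\|^2$. Since $J^*$ is a contraction, $\|y_k\|_2\le2^{k+1}c_k$. By (2) and the maximal theorem,
$$2^{-j}\|N_j(\partial x)\|_2\lesssim\sum_k2^{k-j}\exp(-2^{k-j-2})\,c_k.$$
The sequence $2^i\exp(-2^{i-2})$ is summable over $\mathbb Z$. Young's inequality gives
$$\|\mathcal S(\partial x)\|_2\lesssim\|x\|.\tag{13}$$

Write $P(w)=\sum_iP_iw^i$ and $(P*x)_l=\sum_{i\le l}P_ix_{l-i}$. Plancherel's theorem gives $\|P*x\|\le\|x\|$. The matrices $P_i$ commute with $D$, so
$$\partial(P*x)=P'(\varphi)J^*x+P(\varphi)\,\partial x.$$
Take $x=Ju$. Then $|P'(\varphi)u|\le|\partial(P*x)|+|\partial x|$ pointwise, and (13) finishes the proof. ∎

By Paulsen's theorem [Pa], $\Gamma$ is similar to a contraction if $\|P(\Gamma)\|$ is bounded uniformly over all $n$ and all $P$ as in Lemma 9. The diagonal part of $P(\Gamma)$ has norm at most $1$, by the matrix form of von Neumann's inequality.

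The upper right entry, tested on $u,v\in H^2(\mathbb C^n)$, equals $\Lambda(h)$ with $h=\sum_i\tilde v_i\,(P'(\varphi)u)_i$. Since $\mathcal Sh\le N\tilde v\cdot\mathcal S(P'(\varphi)u)$, the hypothesis and Lemma 9 give
$$|\Lambda(h)|\lesssim\|N\tilde v\|_2\,\|\mathcal S(P'(\varphi)u)\|_2\lesssim\|v\|_2\|u\|_2.$$
This proves the first assertion. Since $\mathcal Sh\le2Nh$, it suffices to check the hypothesis on polynomials $h$.

**(a)** Let $G'=h$ and $G(0)=0$. Comparing coefficients gives $\Lambda_f(h)=\Lambda_{(zf)'}(G/z)$, and $(zf)'\in BMOA$. Calderón's area theorem [C] yields
$$|\Lambda(h)|\lesssim\|G\|_1\lesssim\int_{\mathbb T}\Big(\int_{|z-\zeta|<2(1-|z|)}|h|^2\,dx\,dy\Big)^{1/2}dm(\zeta).$$
By Schwarz–Pick, $1-|z|\le C_\varphi2^{-j}$ on $\Omega_j$. So the part of each cone lying in $\Omega_j$ has area $O(4^{-j})$. The right side is therefore $\lesssim\|\mathcal Sh\|_1$.

**(b)** Use Carleson's lemma in $\mathbb D$ and radial limits on $\mathbb T$:
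$$|\Lambda(h)|\le\int\delta|h|\,d|\nu|\lesssim\|N(\delta h)\|_1\le\|\mathcal Sh\|_1.$$

**(c)** By Lemma 7 and Cauchy–Schwarz,
$$|\Lambda(h)|\lesssim\int_{\mathbb T}\sum_j(j+1)^{-\beta}2^{-j}N_jh\,dm\lesssim\|\mathcal Sh\|_1.$$

For sharpness, take $\varphi(z)=z$ and $f=\sum_{k\ge1}k^{-1/2}2^{-k}z^{2^k}$. Let $m_k$ be normalized arc length on $|z|=1-2^{-k}$. The measure $\sum_kk^{-1/2}2^{-k}z^{-2^k}m_k$ represents $f$ and satisfies the estimate in (c) with $\beta=1/2$. But $f'\notin H^2$, so $\Gamma$ is not polynomially bounded by [AP]. ∎

## 5. Proof of Theorem 4

Let $\varphi$ be a finite Blaschke product. Then $\delta\asymp1-|z|^2$, so Corollary 2 and Peller's theorem give the first assertion. By Theorem 3(a), it remains to show that polynomial boundedness implies $f'\in BMOA$.

Let $u_1,\dots,u_d$ be an orthonormal basis of $H^2\ominus\varphi H^2$. These are rational functions with no poles in $\overline{\mathbb D}$. The functions $u_i\varphi^n$ form an orthonormal basis of $H^2$. So every polynomial $g$ can be written as
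$$g=\sum_iu_i\,(p_i\circ\varphi),\qquad p_i(w)=\sum_{n\ge0}\langle g,u_i\varphi^n\rangle w^n.$$
Cauchy's estimates on $|z|=1/2$ show that these coefficients decay exponentially. Thus $p_i$ is holomorphic near $\overline{\mathbb D}$.

Since $\int g\bar u_i\varphi^n\,dm=0$ for $n\ge1$, we have
$$p_i(w)=\int g\bar u_i\,\operatorname{Re}\frac{1+\bar w\varphi}{1-\bar w\varphi}\,dm\qquad(w\in\mathbb D).$$
The kernel is positive and has integral at most $(1+|\varphi(0)|)/(1-|\varphi(0)|)$. Hence $\|p_i\|_\infty\lesssim\|g\|_\infty$. Differentiating the expansion of $g$ gives
$$g'=\sum_i\big(u_i'\,(p_i\circ\varphi)+u_i\varphi'\,(p_i'\circ\varphi)\big).$$
If $\Gamma_{f,\varphi}$ is polynomially bounded, (1) now gives $\|g'\Lambda\|\lesssim\|g\|_\infty$. So $\Gamma_{f,z}$ is polynomially bounded, and $f'\in BMOA$ by [AP].

Now suppose $\varphi$ is not a finite Blaschke product. Then $|\varphi(a)|$ does not tend to $1$ as $|a|\to1$. Choose $a_k$ with $\delta(a_k)/(1-|a_k|^2)\to\infty$. For $c\in\ell^1$, put
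$$\Lambda_c=\sum_kc_k\,\delta(a_k)(1-|a_k|^2)\,\mathrm{ev}_{a_k}.$$
By Theorem 3(b), each $\Lambda_c$ gives an operator similar to a contraction. If all the corresponding symbols had derivative in $\mathcal B$, then $c\mapsto\Lambda_c$ would map $\ell^1$ into $\mathrm{PB}_z$. This map would be bounded by the closed graph theorem. Applying (12) with the symbol $z$ to the unit vectors of $\ell^1$ contradicts the choice of $a_k$. ∎

## 6. Proof of Theorem 5

Write $\varphi_a=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$. The implication (2)⇒(1) is immediate.

### (3)⇒(2)

Choose $r$ with $\sup_a\|\varphi_a\|_2<r<1$. Since $\|\varphi_a\|_2^2=\omega_a(|\sigma_{\varphi(a)}\circ\varphi|^2)$, Chebyshev's inequality gives $c>0$ with
$$\omega_a\{|\sigma_{\varphi(a)}\circ\varphi|\le r\}\ge2c\qquad(a\in\mathbb D).$$
On this set $\delta\asymp\delta(a)$, with constants depending only on $r$. So there is an $L$ such that the sets
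$$E_j=\{\zeta\in\mathbb T:2^{-j-L}\le\delta(\zeta)\le2^{-j+L}\}$$
satisfy $\omega_a(E_j)\ge2c$ for all $a\in\Omega_j$. These sets have bounded overlap.

Choose $R$ so large that $\omega_a(\mathbb T\setminus RI)\le c$ whenever $a\in Q(I)\cap\mathbb D$. Here $RI$ is the concentric dilate of $I$. Then $\omega_a(E_j\cap RI)\ge c$ on $Q(I)\cap\Omega_j$.

Suppose $\Gamma$ is Kreiss, and take $\mu$ from Theorem 1(iv) with $s=1$. The measures $\mu_j=2^j1_{\Omega_j}|\mu|$ have uniformly bounded Carleson norms. By Carleson's lemma and the $L^2$ maximal theorem,
$$\mu_j(Q(I))\le c^{-2}\int\omega_a(E_j\cap RI)^2\,d\mu_j(a)\lesssim m(E_j\cap RI).$$
Summing over $j$ shows that $\delta^{-1}1_{\mathbb D}|\mu|$ is Carleson. By Lemma 7, the boundary density of $\mu$ is $O(\delta)$. So Theorem 3(b) applies.

### (1)⇒(3)

We use the Möbius invariance of the Kreiss condition, an observation going back to Shields. Put
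$$K_\varphi(\Lambda)=\sup_{\sigma\in\operatorname{Aut}\mathbb D}\|(\sigma'\circ\varphi)\Lambda\|,\qquad \Pi_\varphi(\Lambda)=\sup_{\|p\|_\infty\le1}\|(p'\circ\varphi)\Lambda\|,$$
where $p$ ranges over functions holomorphic near $\overline{\mathbb D}$. Both quantities dominate $\|\Lambda\|$, and each is a complete norm on the space where it is finite.

If $K_\varphi(\Lambda)<\infty$, then Theorem 1(iii) holds with $s=1$, so $\Gamma$ is power bounded. The hypothesis and the closed graph theorem give a constant $C_0$ with
$$\Pi_\varphi(\Lambda)\le C_0K_\varphi(\Lambda)\qquad\text{for all }\Lambda.\tag{14}$$

Let $\sigma$ be a disc automorphism. By the chain rule, both norms are preserved by
$$(\varphi,\Lambda)\mapsto(\sigma\circ\varphi,\ (\sigma'\circ\varphi)\Lambda).$$
They are also preserved by $(\varphi,\Lambda)\mapsto(\varphi\circ\sigma,\Lambda\circ U^{-1})$, where $Uh=(h\circ\sigma)\sigma'$ is a surjective isometry of $H^1$. Both maps are bijective in $\Lambda$. Hence (14) holds with the same constant for every $\chi=\varphi_a$.

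Fix such a $\chi$, noting that $\chi(0)=0$. Fix also a polynomial $p$ and an integer $n$. Put $r_j=1-2^{-j}$ and $R_j=\tau\wedge\inf\{t:|\chi(B_t)|=r_j\}$. Define
$$\Lambda(h)=\sum_{j=1}^n2^{-j}\,\mathbb E_0[\eta_j\,h(B_{R_j});R_j<\tau],$$
where the unimodular random variables $\eta_j$ make $\eta_jp'(\chi(B_{R_j}))\ge0$. Since $\mathbb E_0|h(B_{R_j})|\le\|h\|_1$,
$$K_\chi(\Lambda)\le\sup_{b\in\mathbb D}\sum_{j\ge1}\frac{2^{-j}(1-|b|^2)}{\max(1-|b|,2^{-j})^2}\lesssim1.$$
Evaluating $(p'\circ\chi)\Lambda$ at $h=1$ and using (14), we obtain
$$\sum_{j=1}^n2^{-j}\,\mathbb E_0\big[|p'(\chi(B_{R_j}))|;R_j<\tau\big]\lesssim C_0\|p\|_\infty.\tag{15}$$

Suppose condition (3) fails, and let $\|\chi\|_2\to1$ along a sequence. Then $\mathbb P_0(R_j<\tau)\ge m\{|\chi|>r_j\}\to1$. By Lemma 8, the laws in (15) converge in total variation to normalized arc length on $r_j\mathbb T$.

Pass to this limit in (15), and then let $n\to\infty$. Since integral means increase with the radius,
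$$\int_0^1\!\!\int_{\mathbb T}|p'(r\zeta)|\,dm\,dr\le\sum_{j\ge1}2^{-j}\int_{\mathbb T}|p'(r_j\zeta)|\,dm\lesssim C_0\|p\|_\infty.$$
Fejér means and Fatou's lemma extend this bound to all $p\in H^\infty$. This contradicts Rudin's theorem [R] that some $p\in H^\infty$ has $\int_0^1|p'(r\zeta)|\,dr=\infty$ for almost every $\zeta$. ∎

## 7. Proof of Theorem 6

The stated condition says that $\mu/\delta$ is Carleson. It implies similarity to a contraction by Theorem 3(b).

Conversely, suppose $\Gamma$ is Kreiss. Theorem 1 and (1) give $\|\varphi^n\Lambda\|\lesssim1/(n+1)$. For real $a\in(-1,1)$, test this on $h=\tilde\varphi^{\,n}k_a^2$, which has $\|h\|_1\le1$:
$$\int|\varphi(t)|^{2n}k_a(t)^2\,d\mu(t)\lesssim\frac1{n+1}.$$

Let $J_a=\{t\in(-1,1):|\sigma_a(t)|\le1/2\}$. By Schwarz–Pick and (3), on $J_a$ we have $\delta(a)/3\le\delta(t)\le3\delta(a)$ and $k_a(t)^2\gtrsim(1-|a|)^{-1}$.

Choose $n=\lfloor1/(6\delta(a))\rfloor$. Then $|\varphi(t)|^{2n}\ge1-3n\delta(a)\ge1/2$ on $J_a$, and $1/(n+1)\le6\delta(a)$. Hence
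$$\int_{J_a}\frac{d\mu}{\delta}\lesssim1-|a|.\tag{16}$$
For $a=\pm(1-2^{-k})$ with $k\ge0$, the interval $J_a$ contains $\pm[1-2^{-k},1-2^{-k-1}]$. Summing (16) over $2^{-k}<2\varepsilon$ gives the stated condition. ∎

For the Hilbert matrix, $d\mu=dt$ on $[0,1)$, and (16) says exactly that $\inf_{[0,1)}\delta>0$. This recovers Theorem 3 of [CM].
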